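\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\n}{\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Necessary and sufficient conditions for ground states of the mean curvature equation in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the continuous nonlinearities for which the mean curvature equation in Minkowski space has a positive entire solution vanishing at infinity, in every dimension $N\ge2$. Apart from integrability at zero, the only assumption is an upper bound near zero on the primitive of the nonlinearity. This bound is weaker than the Berestycki--Lions condition, and its exponents are optimal.
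\end{abstract}

\section*{Introduction}

This paper is concerned with the solvability of
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\n\cdot\left[\frac{\n u}{\sqrt{1-|\n u|^2}}\right]+f(u)=0\quad\hbox{in }\RN,\\[2mm]
u>0\ \hbox{ in }\RN,\qquad u(x)\to0\ \hbox{ as }|x|\to\infty,
\end{array}
\right.
\end{equation}
for $N\ge2$. A solution, or ground state, is a function $u\in C^2(\RN)$ with $|\n u|<1$ satisfying \eqref{eq}; no symmetry or integrability is required. We set $F(s):=\int_0^sf$ and $\phi(p):=1-\sqrt{1-p^2}$, so that for radial functions the equation reads
\begin{equation}\label{eq:ode}
(r^{N-1}\phi'(u'))'+r^{N-1}f(u)=0.
\end{equation}
We say that $u$ has finite energy if $|\n u|\phi'(|\n u|)$ and $F(u)$ are in $L^1(\RN)$.

Adapting the shooting method of \cite{BLP}, Azzollini \cite{A} found a radial ground state when $f$ is locally Lipschitz in $[0,+\infty)$, $f(0)=0$, $f<0$ in a maximal interval $(0,\alpha)$, and $F$ is positive somewhere. He also required that $f>0$ in $(\alpha,\xi_0]$, where $\xi_0=\inf\{F>0\}$, and, if $N\ge3$, that $f$ has a positive right derivative at $\alpha$.

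Nonlinearities of Berestycki--Lions type \cite{BL} were then treated by Mederski and Pomponio \cite{MP} and by Byeon, Ikoma, Malchiodi and Mari \cite{BIMM}. The most general existence result we know of is \cite[Theorem 2.2]{BIMM}. It gives a radial solution if $N\ge3$, $f$ is continuous, $F$ is positive somewhere and, with $2^*=\frac{2N}{N-2}$,
\begin{equation}\label{eq:BL}
-\infty<\liminf_{s\to0^+}\frac{f(s)}{s^{q-1}}\le\limsup_{s\to0^+}\frac{f(s)}{s^{q-1}}=-m,
\end{equation}
where either $m>0$ and $q\in[2,2^*]$, or $m=0$ and $q=2^*$. The case $N=2$ is left aside in \cite{BIMM}, and the authors state their belief that $\sup F>0$ is a necessary condition. Least energy solutions are obtained in \cite{BIM} under monotonicity assumptions. For $f(s)=s^{q-1}$ there are solutions if $N\ge3$ and $q>2^*$ \cite{BDD,A2}, and there are none if $2\le q\le2^*$, or if $N=2$ and $q\ge2$ \cite[Theorem 1.1]{MWWY}.

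Our aim is a criterion which is both necessary and sufficient, and which imposes no sign, mass or Lipschitz condition on $f$. We assume
\begin{enumerate}
\item[({\bf g1})] $f$ is continuous in $(0,+\infty)$ and integrable near $0$.
\end{enumerate}
Writing $F^\pm=\max\{\pm F,0\}$ and
\[
\sigma(s):=\int_0^s\sqrt{2F^-(t)}\,dt,\qquad
\Phi(s):=\begin{cases}\sigma(s)^{\frac N{N-1}}+s^{2^*}&\hbox{if }N\ge3,\\ \sigma(s)^2&\hbox{if }N=2,\end{cases}
\]
we also assume
\begin{enumerate}
\item[({\bf g2})] for every $\eps>0$ we have $F\le\eps\Phi$ near $0$.
\end{enumerate}
Here and below, ``near $0$'' means in some interval $(0,\delta)$. The criterion involves the condition
\begin{equation}\label{eq:div}
\int_0^\delta\frac{ds}{\sqrt{F^-(s)+\sigma(s)}}=+\infty\qquad\hbox{for every }\delta>0,
\end{equation}
which holds, for instance, if $F(s)\ge-Cs^2$ near $0$. Our main result is the following one.

\begin{theorem}\label{main}
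Let $N\ge2$ and assume ({\bf g1}) and ({\bf g2}). Then \eqref{eq} has a solution if and only if the following three conditions hold:
\begin{enumerate}
\item[({\bf c1})] $F(\gamma)>0$ for some $\gamma>0$;
\item[({\bf c2})] \eqref{eq:div} holds, or $F$ is positive at points arbitrarily close to $0$;
\item[({\bf c3})] if $N=2$, $f$ does not vanish identically near $0$.
\end{enumerate}
In this case \eqref{eq} has a radially nonincreasing solution, and it has a radial solution of finite energy if and only if \eqref{eq:div} holds.

Conditions ({\bf c1})--({\bf c3}) are necessary under ({\bf g1}) alone.
\end{theorem}

\begin{corollary}\label{cor}
Assume ({\bf g1}).
\begin{enumerate}
\item If $N\ge2$ and $-Cs^2\le F(s)<0$ near $0$, then \eqref{eq} has a solution if and only if $\sup F>0$.
\item If $N=2$ and $f$ does not change sign near $0$, then \eqref{eq} has a solution if and only if $\sup F>0$, $F<0$ near $0$, and $|F|^{-1/2}$ is not integrable at $0$.
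\end{enumerate}
\end{corollary}

Thus the two additional requirements in \cite{A} can be dropped. Since \eqref{eq:BL} implies ({\bf g2}) and \eqref{eq:div}, Theorem \ref{main} also contains the existence of the positive solution in \cite{BIMM}, and it confirms, for solutions of \eqref{eq}, the necessity expected there.

By \cite{MWWY} and scaling, there is no solution when $F(s)=cs^{2^*}$ with $c>0$. So for $N\ge3$ we cannot fix $\eps$ in ({\bf g2}), nor lower the exponent $2^*$. The exponent of $\sigma$ cannot be lowered in Theorem \ref{main} either.

\begin{theorem}\label{sharp}
Let $N\ge2$ and $0<a<\frac N{N-1}$. There is a locally Lipschitz function $f$ on $[0,+\infty)$, satisfying $f(0)=0$, ({\bf c1})--({\bf c3}) and $F\le\sigma^a$ near $0$, for which \eqref{eq} has no radial solution.
\end{theorem}

\begin{remark}
In the following examples $f$ changes sign infinitely often near $0$, and \eqref{eq:BL} fails.
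\begin{enumerate}
\item Let $F(s)=-s^2\sin^2(\log s)+s^q$ near $0$, with $q>\frac{2N}{N-1}$. Then $\sigma$ is comparable to $s^2$, and \eqref{eq} is solvable whatever $f$ is away from $0$. Note that $q$ may be Sobolev subcritical.
\item Let $F(s)=-s^{3/2}\sin^2(\log s)+cs^4$ near $0$, and $\sup F>0$. Then $\sigma$ is comparable to $s^{7/4}$, so ({\bf g2}) holds and \eqref{eq:div} fails. Problem \eqref{eq} is solvable exactly when $c>0$, and all its radial solutions have infinite energy.
\end{enumerate}
For monotone nonlinearities, positivity is classically governed by the divergence of $\int_0|F|^{-1/2}$ (see \cite{PSZ}). The second example with $c=0$ shows that this is not the right condition in general.
\end{remark}

\begin{remark}
We have no characterization when ({\bf g2}) fails, apart from Corollary \ref{cor}. In fact, solvability is then no longer determined by ({\bf c1}) and the behaviour of $f$ near $0$. The proof of Theorem \ref{th:ex1} only uses $F\le\eps_0\Phi$ near $0$, where $\eps_0>0$ depends on $N$, $\gamma$, $F(\gamma)$ and $\max_{[0,\gamma]}|F|$. Hence, for $N\ge3$ and small $c>0$, there is a solution if $F=cs^{2^*}$ near $0$ and $0\le F\le F(1)=1$ in $[0,1]$. There is none if $F=cs^{2^*}$ everywhere.
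\end{remark}

When \eqref{eq:div} holds, our solution is a limit of mountain pass solutions of regularized problems, with the operator truncated in the spirit of \cite{BDD,MP}. The limit is controlled by estimates in which only $F$ appears. When \eqref{eq:div} fails, we shoot towards the origin and construct a solution that goes down to $0$ through infinitely many layers. Necessity follows from an energy inequality for the radial envelope of an arbitrary solution. For the $m$-Laplacian, nonnegative ground states with $f$ merely integrable at $0$ and $F<0$ near $0$ were obtained in \cite{GST}.

\section{Proof of the existence result}

Assumption ({\bf g1}) is always in force. Set $\bar F(s):=\max_{[0,s]}F\ge0$ and
\[
H(p):=p\phi'(p)-\phi(p)=\frac1{\sqrt{1-p^2}}-1.
\]
If $p\in[0,1)$ and $h=H(p)$, then
\begin{equation}\label{eq:elem}
p\le\sqrt{2h}\le\phi'(p)=\sqrt{h(2+h)}\le1+h,\qquad \frac1p\le1+\frac1{\sqrt h}.
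\end{equation}
For a function $u=u(r)$ we write $p:=-u'$ and $E:=H(p)+F(u)$. Along positive solutions of \eqref{eq:ode},
\begin{equation}\label{eq:en}
E'=-\frac{N-1}r\,p\,\phi'(p).
\end{equation}

We first collect some properties of radial solutions. Item (ii) is the Pohozaev identity (compare \cite[Proposition 2.6]{BIMM}). The inequalities in (iv) have semilinear counterparts in the lower bounds for the action in \cite{Br,ST}.

\begin{lemma}\label{le:rad}
Let $u$ be a radial solution of \eqref{eq}, $\xi=u(0)$ and $D=\int_0^\infty p\phi'(p)r^{N-1}dr$. Then $u$ is nonincreasing and
\begin{equation}\label{eq:tail}
E(r)=(N-1)\int_r^\infty\frac{p\phi'(p)}t\,dt\ge\bar F(u(r)).
\end{equation}
In particular $F(\xi)>0$. Moreover:
\begin{enumerate}
\item[(i)] if $F(\gamma)>0$, then $\xi\le\gamma+(N-1)\gamma\big(1+(1+\max_{[0,\gamma]}|F|)/F(\gamma)\big)$;
\item[(ii)] if $D<+\infty$, then $u$ has finite energy and $\int_0^\infty(\phi(p)-F(u))r^{N-1}dr=D/N$;
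\item[(iii)] $r^{N-1}\sigma(u(r))\le D$ and, if $N\ge3$, $r^{N-2}u(r)^2\le D$;
\item[(iv)] $\sigma(\xi)\le D^{\frac1N}F(\xi)^{\frac{N-1}N}$ and, if $N\ge3$, $\xi\le2D^{\frac1N}F(\xi)^{\frac1{2^*}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u(r_1)<u(r_2)$ with $r_1<r_2$. Let $r_0$ be a minimum point of $u$ in $[0,r_2]$, and take $r_3>r_2$ with $u(r_3)=u(r_0)$. Since $u'(r_0)=0$, we have $E(r_3)\ge E(r_0)$. By \eqref{eq:en}, $u$ is constant in $[r_0,r_3]$, which is absurd. So $u$ is nonincreasing. As $E$ is monotone and $\liminf_{r\to\infty}p=0$, we have $E\to0$. Together with $E(r)\ge E(t)\ge F(u(t))$ for $t\ge r$, this gives \eqref{eq:tail}. In particular $H(p)\ge F^-(u)$, whence $\phi'(p)\ge\sigma'(u)$.

(i) Suppose $\xi>\gamma$, let $u(r)=\gamma$ and $e=E(r)\ge F(\gamma)$. In $(r,+\infty)$ we have $\phi'(p)\le1+e+\max_{[0,\gamma]}|F|$. So \eqref{eq:tail} gives
\[
re\le(N-1)\gamma\big(1+e+\max_{[0,\gamma]}|F|\big),
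\]
and it remains to use $\xi\le\gamma+r$.

(ii) By \eqref{eq:tail} and Fubini's theorem, $\int_0^\infty Er^{N-1}dr=\frac{N-1}ND$. Now use $\phi(p)-F(u)=p\phi'(p)-E$ and $|F(u)|\le E+p\phi'(p)$.

(iii) We have $\sigma(u(r))\le\int_r^\infty p\phi'(p)\,dt\le Dr^{1-N}$. The second bound follows from $u(r)=\int_r^\infty p\,dt$, the Cauchy--Schwarz inequality and $p\le\phi'(p)$.

(iv) By \eqref{eq:tail}, $\int_0^\infty p\phi'(p)r^{-1}dr\le F(\xi)$. H\"older's inequality gives
\[
\sigma(\xi)\le\int_0^\infty p\phi'(p)\,dr\le F(\xi)^{\frac{N-1}N}D^{\frac1N}.
\]
If $N\ge3$, then $\xi=\int_0^rp\,dt+u(r)\le rF(\xi)^{1/2}+D^{1/2}r^{1-N/2}$ for every $r>0$, and we choose $r^N=D/F(\xi)$.
\end{proof}

\begin{lemma}\label{le:int}
Condition \eqref{eq:div} fails if and only if $(F^-+\sigma+s^2)^{-1/2}$ is integrable near $0$. In this case $s^2=o(\sigma(s))$ as $s\to0$.
\end{lemma}

\begin{proof}
One implication is trivial. Let $w=(F^-+\sigma+s^2)^{1/2}$ and suppose that $1/w$ is integrable near $0$. Then
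\[
s^2\le\int_0^s\frac1w\int_0^sw\le o(1)\big(\sigma(s)+s\sqrt{\sigma(s)}+s^2\big).
\]
Hence $s^2=o(\sigma(s))$, and \eqref{eq:div} fails.
\end{proof}

We shall use the following result \cite[Theorem 1.1]{J}. Let $I_\lambda=A-\lambda B$ be $C^1$ functionals on a Banach space, where $\lambda$ ranges in an interval of positive numbers, $B\ge0$ and $A$ is coercive. Suppose there are two points $v_1,v_2$ such that, for every $\lambda$, the mountain pass level $c_\lambda$ between them exceeds $\max\{I_\lambda(v_1),I_\lambda(v_2)\}$. Then for almost every $\lambda$ there is a bounded Palais--Smale sequence at level $c_\lambda$.

\begin{theorem}\label{th:ex1}
If ({\bf g2}), ({\bf c1}), ({\bf c3}) and \eqref{eq:div} hold, then \eqref{eq} has a radial solution of finite energy.
\end{theorem}

\begin{proof}
If $N=2$ we have $\sigma>0$ in $(0,+\infty)$. Indeed, otherwise $F\ge0$ and $\Phi=0$ near $0$, and ({\bf g2}) contradicts ({\bf c3}). So $\Phi>0$ in every dimension. Set
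\[
L:=2+\max_{[0,\gamma]}|F|,\qquad M:=\gamma+(N-1)\gamma\big(1+2L/F(\gamma)\big).
\]

{\it Step 1: regularization.} There are functions $G_n\in C^\infty(\R)$, uniformly bounded in $[0,+\infty)$, such that
\begin{itemize}
\item $G_n(s)=-s^2/2$ in a neighbourhood of $(-\infty,0]$, and $G_n=0$ in $[M+2,+\infty)$;
\item $G_n(s)\le F((s-1/n)^+)$ in $[0,M+1]$;
\item $G_n\to F$ uniformly in $[0,M+1]$, and $G_n'\to f$ locally uniformly in $(0,M+1]$.
\end{itemize}
To get them, mollify $F((s-1/n)^+)$ on a scale less than $1/(2n)$, with an error at most $1/n$ in $[0,M+2]$, and subtract $1/n$. The result equals $-1/n$ in $[0,1/(2n)]$, where we modify it keeping its values in $[-1/n,0]$. Then we cut it off in $[M+1,M+2]$.

Take $K_n\ge1$ with $G_n+K_ns^2/2\ge0$, and put
\[
G_{n,\lambda}:=G_n-(1-\lambda)(G_n+K_ns^2/2)\le G_n.
\]
Here $\lambda\in[\lambda_n,1]$, and $\lambda_n\in(0,1)$ is so close to $1$ that $\|G_{n,\lambda}-G_n\|_{C^1([0,M+2])}\le1/n$. Define $p_*\in(1/2,1)$ by $H(p_*)=2+2\sup_n\max_{[0,M+2]}|G_n|$. Let $\phi_*$ be the even $C^2$ function which equals $\phi$ in $[-p_*,p_*]$ and has constant second derivative outside this interval. Then $1\le\phi_*''\le C$. On $H^1_{\rm rad}(\RN)$ consider
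\[
I_\lambda(v):=\int\phi_*(|\n v|)-G_{n,\lambda}(v)
=\int\Big(\phi_*(|\n v|)+\frac{K_n}2v^2\Big)-\lambda\int\Big(G_n(v)+\frac{K_n}2v^2\Big).
\]

{\it Step 2: approximate solutions.} Fix a Sobolev subcritical exponent $q>2$. With $m=\lambda+(1-\lambda)K_n\ge1$ we have
\begin{equation}\label{eq:growth}
|G_{n,\lambda}'(s)+ms|\le C_n|s|^{q-1}.
\end{equation}
Hence $I_\lambda(v)\ge\frac12\|v\|^2-C_n'\|v\|^q$. As in \cite{A}, let $w(x)=\min\{\gamma,(\rho-|x|)^+/2\}$, where $\rho>2\gamma$ is so large that $L|B_\rho\setminus B_{\rho-2\gamma}|<F(\gamma)|B_{\rho-2\gamma}|$. For large $n$ we have $I_\lambda(w)<0$ and $I_\lambda(tw)\le L|B_\rho|$ for $t\in[0,1]$. So the mountain pass level between $0$ and $w$ satisfies $0<c_\lambda\le L|B_\rho|$.

For each large $n$ choose $\lambda$ for which there is a bounded Palais--Smale sequence at level $c_\lambda$, and write $G=G_{n,\lambda}$. The derivative of $\int\phi_*(|\n v|)+mv^2/2$ is strongly monotone. The derivative of the remaining part of $I_\lambda$ is compact, by \eqref{eq:growth} and the compact embedding of $H^1_{\rm rad}$ in $L^q$. Thus a subsequence converges strongly to a critical point $v_n\ne0$ at level $c_\lambda$.

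Testing with $v_n^-$ and $(v_n-M-2)^+$ gives $0\le v_n\le M+2$. Consequently
\begin{equation}\label{eq:intform}
r^{N-1}\phi_*'(v_n')=-\int_0^rt^{N-1}G'(v_n)\,dt.
\end{equation}
So $v_n$ is of class $C^2$. It tends to $0$ at infinity, and it is positive by uniqueness for the Cauchy problem. The energy associated with $\phi_*$ and $G$ is nonincreasing, so
\[
v_n'\phi_*'(v_n')-\phi_*(v_n')\le2\max_{[0,M+2]}|G|\le H(p_*),
\]
that is, $|v_n'|\le p_*$. Therefore $v_n$ solves \eqref{eq} with $G'$ in place of $f$. By Lemma \ref{le:rad} (i), (ii), applied to $G$, for large $n$ we have $v_n(0)\le M$, and the quantity $D$ associated with $v_n$ is at most $D_0:=L\rho^N$.

{\it Step 3: the limit.} Since $G(s)\le F((s-1/n)^+)$ in $[0,M]$, the function $\sigma$ associated with $G$ is at least $\sigma((s-1/n)^+)$ there. By Lemma \ref{le:rad} (iii),
\begin{equation}\label{eq:decay}
r^{N-1}\sigma\big((v_n(r)-1/n)^+\big)\le D_0,\qquad r^{N-2}v_n(r)^2\le D_0\quad\hbox{if }N\ge3.
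\end{equation}
As $G(v_n(0))>0$, the number $\xi_n:=v_n(0)-1/n$ is positive. Lemma \ref{le:rad} (iv) gives $\Phi(\xi_n)\le C(N,D_0)F(\xi_n)$. By ({\bf g2}), $\xi_n$ stays away from $0$.

A subsequence of $(v_n)$ converges locally uniformly to a nonincreasing function $u$ with $u(0)>0$, and $u\to0$ at infinity by \eqref{eq:decay}. Let $\{u>0\}=[0,R)$. In this interval we can pass to the limit in \eqref{eq:intform}. So the convergence is locally $C^1$ there, and $u(|x|)$ is a $C^2$ solution of the equation in $B_R$. Passing to the limit in the bound given by \eqref{eq:tail}, we get $0\le E(r)\le(N-1)\phi'(p_*)u(r)/r$.

Suppose $R<+\infty$. Then $E(r)\to0$ as $r\to R$. For $R/2<r<t<R$ we have $\phi'(p(t))\le C\sqrt{E(r)+F^-(u(t))}$, so \eqref{eq:en} yields
\[
E(r)\le C\int_r^Rp\phi'(p)\,dt\le C\big(u(r)\sqrt{E(r)}+\sigma(u(r))\big).
\]
Thus $E\le C(u^2+\sigma(u))$, and $p^2\le2H(p)\le C(F^-(u)+\sigma(u)+u^2)$ in $(R/2,R)$. It follows that
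\[
\int_0^{u(R/2)}\frac{ds}{\sqrt{F^-+\sigma+s^2}}\le CR.
\]
By Lemma \ref{le:int} this contradicts \eqref{eq:div}. So $R=+\infty$ and $u$ solves \eqref{eq}. Its energy is finite by Fatou's lemma and Lemma \ref{le:rad} (ii).
\end{proof}

To treat the case in which \eqref{eq:div} fails, we select a sequence of levels near which solutions cannot linger. The next two lemmas do not use ({\bf g2}).

\begin{lemma}\label{le:levels}
Suppose that \eqref{eq:div} fails. For large $k$ choose $s_k$ with $\sigma(s_k)=2^{-k}$, and set $\kappa_k:=32\bar F(s_{k-1})/\sigma(s_{k-1})$. There are $\eta_k\in(s_{k+1},s_k)$ such that $F(\eta_k)<0$,
\begin{equation}\label{eq:kappa}
\bar F(s)-\bar F(\eta_k)\le\kappa_k\big(\sigma(s)-\sigma(\eta_k)\big)\qquad\hbox{for }s\in[\eta_k,\eta_{k-1}],
\end{equation}
and the numbers
\[
\omega_k:=\int_{\eta_k}^{\eta_{k-1}}\frac{ds}{\sqrt{F^-(s)+\sigma(s)-\sigma(\eta_k)}}
\]
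have a finite sum.
\end{lemma}

\begin{proof}
Since $\sigma>0$, we have $s_k\downarrow0$. Consider the probability measure $\mu=2^{k+1}d\sigma$ on $(s_{k+1},s_k)$. Then $F(\eta)<0$ for $\mu$-almost every $\eta$. For $s\in(s_{k+1},s_{k-1})$,
\[
\int_{\{\eta<s\}}\frac{d\mu(\eta)}{\sqrt{F^-(s)+\sigma(s)-\sigma(\eta)}}
\le2^{k+1}\int_0^{\sigma(s)}\frac{dt}{\sqrt{F^-(s)+t}}
\le\frac8{\sqrt{F^-(s)+\sigma(s)}}.
\]
By Fubini's theorem and Chebyshev's inequality, outside a set of $\mu$-measure at most $1/4$ we have
\[
\int_\eta^{s_{k-1}}\frac{ds}{\sqrt{F^-+\sigma-\sigma(\eta)}}\le32\int_{s_{k+1}}^{s_{k-1}}\frac{ds}{\sqrt{F^-+\sigma}},
\]
and the right-hand side is summable in $k$.

Now consider the set of those $\eta$ for which $\bar F(s)-\bar F(\eta)>\kappa_k(\sigma(s)-\sigma(\eta))$ for some $s\in(\eta,s_{k-1}]$. It is empty if $\kappa_k=0$. Otherwise we use the weak type inequality for the maximal function of $d\bar F$ with respect to $d\sigma$, which on an interval holds with constant $2$. It shows that the set has $\mu$-measure at most $2^{k+1}\cdot2\bar F(s_{k-1})/\kappa_k=1/4$. We choose $\eta_k$ outside the three exceptional sets.
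\end{proof}

We only consider indices $k$ so large that $\eta_{k-1}<1$ and $F^-+\sigma<1$ in $[0,\eta_{k-1}]$.

\begin{lemma}\label{le:cross}
Suppose that \eqref{eq:div} fails, $R\ge1$ and $2\kappa_kR\le1$. Let $u$ be Lipschitz in $[r_0,r_1]\subset(0,R]$, with $0\le p<1$, $u(r_1)=\eta_k$ and $u(r_0)\le\eta_{k-1}$. Assume that
\[
E(r)\ge\bar F(\eta_k)+\int_r^{r_1}\frac{p\phi'(p)}t\,dt\qquad\hbox{in }[r_0,r_1].
\]
Then
\[
H(p)\ge\frac{F^-(u)+\sigma(u)-\sigma(\eta_k)}{2R}\quad\hbox{in }[r_0,r_1],\qquad r_1-r_0\le3\sqrt R\,\omega_k.
\]
\end{lemma}

\begin{proof}
Since $E\ge0$, we have $\phi'(p)\ge\sigma'(u)$. Hence $E\ge\bar F(\eta_k)+(\sigma(u)-\sigma(\eta_k))/R$. The first inequality follows from $H(p)\ge F^-(u)+E-\bar F(u)$ and \eqref{eq:kappa}. Its right-hand side is less than $1$, so \eqref{eq:elem} gives
\[
1\le2\sqrt{2R}\,p\,\big(F^-(u)+\sigma(u)-\sigma(\eta_k)\big)^{-1/2}.
\]
Integrating over $[r_0,r_1]$ we get the second one.
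\end{proof}

In the rest of this section we assume that ({\bf g2}) holds, that \eqref{eq:div} fails, and that $F$ is positive at points arbitrarily close to $0$. Set $\theta:=\frac1{4(N-1)}$. By Lemma \ref{le:int} and ({\bf g2}),
\begin{equation}\label{eq:small}
\bar F=o(\sigma^{1+4\theta})\quad\hbox{as }s\to0.
\end{equation}
In particular $0<\kappa_k\to0$. Until the last part of the proof of Theorem \ref{th:ex2}, we also suppose that $f$ is locally Lipschitz in $(0,+\infty)$.

We call {\it arc} a solution of \eqref{eq:ode} with data
\[
u(\rho)=\eta_l,\qquad u'(\rho)<0,\qquad E(\rho)=\bar F(\eta_l)
\]
for some $l$ and some $\rho>0$, continued to the left as long as $r>0$ and $u'<0$. A {\it family} of arcs is obtained by fixing $l$ and letting $\rho$ vary in a compact interval. In a family, $u$ ranges in a compact subset of $(0,+\infty)$, so $|(r^{N-1}\phi'(p))'|\le Cr^{N-1}$. Each arc is therefore of exactly one of the following kinds.
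\begin{itemize}
\item It {\it turns}: $u'(r_0)=0$ at some $r_0>0$. By uniqueness $f(u(r_0))\ne0$, so $u''(r_0)\ne0$.
\item It is {\it singular}: it is defined in $(0,\rho]$ and $\lim_{r\to0}r^{N-1}\phi'(p)>0$.
\item It is {\it regular}: it is defined in $(0,\rho]$ and this limit is $0$. Then
\begin{equation}\label{eq:reg}
r^{N-1}\phi'(p)=\int_0^rt^{N-1}f(u)\,dt.
\end{equation}
\end{itemize}
By continuous dependence and the above bound, the arcs that turn and the singular arcs form open subsets of any family, and the level $u(r_0)$ at which an arc turns varies continuously.

Along an arc, \eqref{eq:en} gives $E\ge\bar F(u)>0$. So $\phi'(p)\ge\sigma'(u)$, and $p>0$ wherever $F(u)<0$. In particular an arc cannot turn at a level $\eta_k$. Using $s=u$ as a variable,
\begin{equation}\label{eq:dEds}
\frac{dE}{ds}=\frac{N-1}r\,\phi'(p).
\end{equation}
Since $\phi'(p)\le1+E+F^-$, Gronwall's lemma gives a constant $C_0$ such that, on all arcs,
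\begin{equation}\label{eq:upper}
E\le\bar F(u)+C_0u\qquad\hbox{as long as }r\ge1/2\hbox{ and }u\le1.
\end{equation}
Repeated use of Lemma \ref{le:cross} yields the following property.
\begin{enumerate}
\item[({\bf P})] Let $R\ge1$, $k>n$, and $2\kappa_iR\le1$ for all $i>n$. If an arc takes the value $\eta_k$ at a radius $r_1\le R$, then $p$ is bounded away from $0$ while $\eta_k\le u\le\eta_n$. If moreover $d:=3\sqrt R\sum_{i>n}\omega_i<r_1$, the arc reaches $\eta_n$ at a radius at least $r_1-d$.
\end{enumerate}

We say that a family {\it sweeps $[a,b]$ at level $\eta_k$} if all its arcs take the value $\eta_k$, and the set of the radii at which they do so is exactly $[a,b]$.

\begin{lemma}\label{le:turn}
Given $a\ge1$ and $\delta>0$, there is $b>a$ such that, for all large $k$, every family that sweeps $[a,b]$ at level $\eta_k$ contains an arc which turns at a level less than $\delta$.
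\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/4)$ with $1+\eps<(1+\theta)(1-\eps)(1-2\eps)$. By \eqref{eq:small} and $\sigma=o(s)$, the ratio $F^+/(\sigma^{1+\theta}s^{3\theta})$ tends to $0$ as $s\to0$. Hence there are arbitrarily small $\tau$, with $F(\tau)>0$, at which this ratio attains its maximum over $(0,\tau]$. For such $\tau$ define
\[
B(s):=F(\tau)\Big(\frac{\sigma(s)}{\sigma(\tau)}\Big)^{1+\theta}\Big(\frac s\tau\Big)^\theta.
\]
Then $F^+(s)\le B(s)(s/\tau)^{2\theta}$ in $(0,\tau]$. We shall only use the weaker bound
\begin{equation}\label{eq:barrier}
F^+(s)\le B(s)(s/\tau)^\theta\qquad\hbox{in }(0,\tau].
\end{equation}
We fix $\tau<\min\{\delta,1\}$ so small that $F(\tau)<\sigma(\tau)/(2a)$, that
\begin{equation}\label{eq:tau1}
F^-+\sigma+\bar F+C_0s<\eps,\qquad5Ns<\theta\sqrt{\sigma(s)}\qquad\hbox{in }(0,\tau],
\end{equation}
and that
\begin{equation}\label{eq:tau2}
\frac3{\sqrt\theta}\int_0^\tau\frac{ds}{\sqrt{F^-+(1-s/\tau)\sigma}}<\eps.
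\end{equation}
This is possible by \eqref{eq:small} and Lemma \ref{le:int}, since the last integral is at most $\sqrt2\int_0^\tau(F^-+\sigma)^{-1/2}ds+2\tau/\sqrt{\sigma(\tau/2)}$.

Next take $b>a$ with $4(N-1)\tau<bF(\tau)$. Then take $n$ such that
\[
\eta_n<\tau,\qquad2\kappa_ib<1\ \hbox{ for }i>n,\qquad3\sqrt b\sum_{i>n}\omega_i<\eps,\qquad B(\eta_n)<\frac{\sigma(\eta_n)}{2b}.
\]
Finally let $k>n$ be so large that $\sigma(\eta_k)<\eps\sigma(\eta_n)$ and $\bar F(\eta_k)+C_0\eta_k<F(\tau)/2$.

Consider an arc with $u(R)=\eta_k$, where $R\in[a,b]$. By ({\bf P}) it reaches $\eta_n$ at a radius at least $R-\eps$. At all levels $s\ge\eta_n$ that it attains, \eqref{eq:dEds} gives
\begin{equation}\label{eq:lower}
E\ge(1-\eps)(N-1)\frac{\sigma(s)}R\ge\frac{\sigma(s)}{2R}.
\end{equation}
In particular $E>B$ at level $\eta_n$. From there we follow the arc to the left as long as $s<\tau$ and $E>B(s)$. On this stretch, by \eqref{eq:barrier} and \eqref{eq:lower},
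\[
H(p)=F^-+E-F^+\ge F^-+E\big(1-(s/\tau)^\theta\big)\ge\frac\theta{2R}\big(F^-+(1-s/\tau)\sigma\big).
\]
So the arc does not turn on it at a level less than $\tau$. By \eqref{eq:elem} and \eqref{eq:tau2}, the stretch has length at most $\eps\sqrt R$. Thus $r\ge(1-2\eps)R\ge1/2$ on it.

By \eqref{eq:upper} and \eqref{eq:tau1} we have $H(p)\le F^-+E<\eps$ from level $\eta_k$ up to the end of the stretch. Hence $\phi'(p)\le1$ and $\phi'(p)\le(1+\eps)(\sigma'+\sqrt{2E})$ there. Combining this with \eqref{eq:dEds}, \eqref{eq:lower} and \eqref{eq:tau1}, on the closed stretch we obtain
\begin{equation}\label{eq:transv}
\frac1E\frac{dE}{ds}\le(1+\theta)\frac{\sigma'}\sigma+\frac{5N}{\sqrt\sigma}<(1+\theta)\frac{\sigma'}\sigma+\frac\theta s=\frac{B'}B.
\end{equation}
The stretch ends in one of three ways:
\begin{enumerate}
\item[(I)] at level $\tau$, with $E>B(\tau)$;
\item[(II)] at a level $s<\tau$, with $E=B(s)$;
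\item[(III)] at level $\tau$, with $E=B(\tau)=F(\tau)$, so that the arc turns at level $\tau$.
\end{enumerate}
In the first two cases $p>0$ up to the endpoint. So (I) is an open condition in the family, and so is (II), by \eqref{eq:transv}.

If $R=a$, then $E\ge\sigma/(2a)>B$ on the whole stretch, and (I) occurs. If $R=b$, then \eqref{eq:dEds} and \eqref{eq:upper} give $E\le\bar F(\eta_k)+C_0\eta_k+2(N-1)\tau/b<F(\tau)$, and (I) does not occur. Since the family is connected, (III) occurs for some arc.
\end{proof}

\begin{theorem}\label{th:ex2}
If ({\bf g2}) holds, \eqref{eq:div} fails, and $F$ is positive at points arbitrarily close to $0$, then \eqref{eq} has a radial solution.
\end{theorem}

\begin{proof}
Suppose first that $f$ is locally Lipschitz in $(0,+\infty)$. Fix $m$ such that $2\kappa_i<1$ for $i>m$, and let $a_0:=\eta_m/2<1$. If $\eta_k<a_0$, an arc with $u(a_0)=\eta_k$ stays below $\eta_m$, because $p<1$. By ({\bf P}) with $R=1$, it is singular.

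We define inductively radii $b_j$ and $a_{j+1}:=b_j+1$, and decreasing levels $\ell_j=\eta_{k_j}<a_0$. The radius $b_0$ is given by Lemma \ref{le:turn} with $a=\delta=1$. For $j\ge1$, $b_j$ is given by that lemma with $a=a_j$ and $\delta=\ell_{j-1}$. Once $b_j$ is known, we take $k_j$ so large that the lemma applies and
\begin{equation}\label{eq:kj}
2\kappa_ia_{j+1}<1\ \hbox{ for }i>k_j,\qquad3\sqrt{a_{j+1}}\sum_{i>k_j}\omega_i<1.
\end{equation}

We claim that a family sweeping $[a_{j+1},b_{j+1}]$ at level $\ell_{j+1}$ has a subfamily sweeping $[a_j,b_j]$ at level $\ell_j$. To each arc associate the larger of $a_j/2$ and the radius at which $u=\ell_j$. If the level $\ell_j$ is not attained, associate $a_j/2$. This defines a continuous function on the family. Indeed, if $\ell_j$ is attained, it is crossed transversally. If it is not, either the arc turns strictly below $\ell_j$, or it is defined at $a_j/2$ with $u(a_j/2)<\ell_j$, and both conditions are open. By ({\bf P}) and \eqref{eq:kj}, the function exceeds $b_j$ on the arcs with $u(a_{j+1})=\ell_{j+1}$. By Lemma \ref{le:turn} it also takes the value $a_j/2$. So it maps some compact subinterval exactly onto $[a_j,b_j]$, and the claim follows.

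Given $J\ge1$, we start from the arcs issuing from level $\ell_J$ with $\rho\in[a_J,b_J]$, and apply the claim $J$ times. We obtain a family which sweeps $[a_0,b_0]$ at level $\ell_0$. It contains a singular arc. It also contains an arc that turns, since it has a subfamily sweeping $[1,b_0]$. By connectedness it contains a regular arc $u_J$, and by construction
\begin{equation}\label{eq:layers}
u_J(a_j)\ge\ell_j\ge u_J(b_j)\qquad\hbox{for }0\le j<J.
\end{equation}
The functions $u_J$ are $1$-Lipschitz, $u_J(0)\le\ell_0+b_0$, and $a_j\to+\infty$. So a subsequence converges locally uniformly in $[0,+\infty)$ to a nonincreasing function $u$. By \eqref{eq:layers}, $u$ is positive and tends to $0$. Passing to the limit in \eqref{eq:reg}, we see that $u(|x|)$ solves \eqref{eq}.

Now let $f$ be only continuous. The choices of $a_j$, $b_j$, $k_j$, and of $\tau$ and $n$ in each application of Lemma \ref{le:turn}, involve only inequalities on $F$. We make these choices with $2\kappa_i$, $2\omega_i$ and $C_0+1$ in place of $\kappa_i$, $\omega_i$ and $C_0$. For fixed $J$, all the arcs considered take values in $K=[\ell_J,\ell_J+b_J]$, and the argument uses finitely many inequalities on $K$. We replace $F$ by a function $F_J$ which is smooth near $K$, equals $F$ outside a fixed compact subset of $(0,+\infty)$, and is $C^1$ close to $F$. The functions $\sigma$, $\bar F$ and $B$ are changed accordingly.

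All the inequalities used persist if $F_J$ is close enough to $F$, because they are strict with two exceptions. The first is \eqref{eq:kappa}, with constant $2\kappa_i$, at $s=\eta_i$. Near that point $F<0$, so the left-hand side vanishes also for $F_J$. The second is \eqref{eq:barrier} at $s=\tau$. Near that point $\sigma$ is constant, and the choice of $\tau$ gives $\tau f(\tau)\ge3\theta F(\tau)>2\theta F(\tau)$. Hence $F_J(s)/s^{2\theta}$ is increasing in a fixed neighbourhood of $\tau$, which gives \eqref{eq:barrier} there.

We thus obtain a regular arc $u_J$ for the nonlinearity $F_J'$, satisfying \eqref{eq:layers}. Taking also $|F_J'-f|\le1/J$, we pass to the limit as before.
\end{proof}

\section{Proof of the nonexistence results}

We first show that \eqref{eq:tail} survives, as an inequality, without radial symmetry.

\begin{lemma}\label{le:env}
Let $u$ solve \eqref{eq} and attain its maximum at the origin. Set $U(r):=\max_{|x|\ge r}u(x)$. Then $U$ has everywhere a right derivative $-p$, with $0\le p<1$, and $E:=H(p)+F(U)$ satisfies
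\begin{equation}\label{eq:env}
E(r)\ge E(t)+(N-1)\int_r^t\frac{p\phi'(p)}\rho\,d\rho\qquad\hbox{for }0\le r<t.
\end{equation}
Moreover $E\ge\bar F(U)$ and $F(\max u)>0$.
\end{lemma}

\begin{proof}
We have $U(r)=\max\{u((r+t)e)\mid t\ge0,\ |e|=1\}$. When $r$ ranges in a bounded interval, $t$ can be restricted to a bounded interval. So, on bounded intervals, $U$ is semiconvex and Lipschitz with constant less than $1$. Thus $p$ exists, and locally $p(t)-p(r)\le C(t-r)$ for $r<t$. The same one-sided bound holds for $E$. Hence $p$ and $E$ are differentiable almost everywhere, and $E(t)-E(r)\le\int_r^tE'$.

Let $r>0$ be a point where $p$ is differentiable. If $p(r)=0$, then $E'(r)=0$. If $p(r)>0$, the maximum defining $U(r)$ is attained at a point $x_0$ with $|x_0|=r$. The function $U(|x|)$ has a second order expansion at $x_0$ and touches $u$ from above there. By ellipticity,
\[
-(\phi'(p))'-\frac{N-1}r\phi'(p)+f(U)\ge0.
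\]
In both cases $E'\le-(N-1)p\phi'(p)/r$, which proves \eqref{eq:env}.

So $E$ is nonincreasing. Since $U\to0$ and $\liminf_{r\to\infty}p=0$, we have $E\to0$, and $E\ge\bar F(U)$ follows as in Lemma \ref{le:rad}. Finally, $u(re)\le U(r)\le u(0)$ and $\n u(0)=0$ give $p(0)=0$. As $U$ is not constant, \eqref{eq:env} yields $F(u(0))=E(0)>0$.
\end{proof}

\begin{theorem}\label{th:nec}
If \eqref{eq} has a solution, then ({\bf c1}) and ({\bf c2}) hold and, if $N=2$, $f$ is negative at points arbitrarily close to $0$. If ({\bf g2}) holds and \eqref{eq} has a radial solution of finite energy, then \eqref{eq:div} holds.
\end{theorem}

\begin{proof}
After a translation we can apply Lemma \ref{le:env}, which gives ({\bf c1}).

Suppose that \eqref{eq:div} fails. For large $k$ choose $r_k$ with $U(r_k)=\eta_k$. Since $U>0$, we have $r_k\uparrow+\infty$. If $2\kappa_kr_k\le1$ for all large $k$, Lemmas \ref{le:env} and \ref{le:cross} give $r_k-r_{k-1}\le3\sqrt{r_k}\,\omega_k$. Then
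\[
\sqrt{r_k}-\sqrt{r_{k-1}}\le3\omega_k,
\]
which is impossible because $\sum\omega_k<+\infty$.

If $F\le0$ near $0$, then $\kappa_k=0$ for large $k$, and we reach this contradiction. This proves ({\bf c2}). If instead ({\bf g2}) holds, then $\bar F=o(\sigma^{N/(N-1)})$ by Lemma \ref{le:int}, so $\kappa_k=o(2^{-k/(N-1)})$. For a radial solution of finite energy, Lemma \ref{le:rad} (iii) gives $r_k\le C2^{k/(N-1)}$, and we reach the contradiction again. This proves the last assertion.

Finally let $N=2$ and suppose $f\ge0$ near $0$. Then $f(u)\ge0$ outside some ball $B_\rho$. Let $m=\min_{|x|=\rho}u>0$. For $c>0$ the function
\[
w_c(x)=m-\int_\rho^{|x|}\frac{c\,dt}{\sqrt{c^2+t^2}}
\]
solves the equation with $f=0$ outside $B_\rho$, and tends to $-\infty$. By the comparison principle in large annuli, $u\ge w_c$ for $|x|\ge\rho$. Letting $c\to0$ we get $u\ge m$ there, a contradiction.
\end{proof}

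Theorem \ref{main} follows from Theorems \ref{th:ex1}, \ref{th:ex2} and \ref{th:nec}, since radial solutions are nonincreasing by Lemma \ref{le:rad}.

The first part of Corollary \ref{cor} is a special case. As to the second, Theorem \ref{th:nec} excludes $f\ge0$ near $0$. In the remaining case $F$ is negative and nonincreasing near $0$, so ({\bf g2}) and ({\bf c3}) hold, and $\sigma\le s\sqrt{2|F|}$ near $0$. If \eqref{eq:div} fails, Lemma \ref{le:int} then gives $s=o(\sqrt{|F|})$, whence $\sigma=o(|F|)$ and $|F|^{-1/2}$ is integrable at $0$. The converse is obvious, so ({\bf c2}) reduces to the condition in the corollary.

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $q>2$ and $\nu>0$ such that
\[
(N-2)q<2N,\qquad q\ge2+2\nu,\qquad q>a(1+\nu+q/2).
\]
This is possible because $q/(1+q/2)\to N/(N-1)$ as $q\to2^*$ (as $q\to+\infty$ if $N=2$). Let $T_j=[2^{-j},2^{-j}(1+2^{-\nu j})]$. Fix a smooth function from $[0,1]$ to $[-1,1]$ which equals $1$ near the endpoints and $-1$ in the middle third. For $n\ge1$ let $\chi_n$ be a rescaled copy of it on each $T_j$ with $j\ge n$, and $\chi_n=1$ elsewhere. Set $F_n(s)=s^q\chi_n(s)$.

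Then $F_n'$ is locally Lipschitz in $[0,+\infty)$ and vanishes at $0$. Conditions ({\bf c1})--({\bf c3}) hold. Near $0$ we have $\sigma\ge cs^{1+\nu+q/2}$, and so $F_n\le\sigma^a$. We show that for large $n$ there is no radial solution.

Suppose that there are radial solutions $u_n$ along a sequence $n\to\infty$. By Lemma \ref{le:rad} (i) with $\gamma=1$, the values $\xi_n=u_n(0)$ are bounded, so we may assume $\eps_n:=\xi_n^q\to\eps\ge0$. Put $v_n(r)=u_n(\xi_n^{1-q/2}r)/\xi_n$, and
\[
\phi_\eps(p)=\frac{\phi(\sqrt\eps\,p)}\eps,\qquad H_\eps(p)=\frac{H(\sqrt\eps\,p)}\eps,\qquad\phi_0(p)=H_0(p)=\frac{p^2}2.
\]
Note that $\phi_\eps'(p)^2=H_\eps(p)(2+\eps H_\eps(p))$. With $p_n=-v_n'$, the energy $E_n=H_{\eps_n}(p_n)+v_n^q\chi_n(\xi_nv_n)$ satisfies the rescaled form of \eqref{eq:tail}. The set $Z_n=\{s\in(0,1)\mid\chi_n(\xi_ns)\ne1\}$ has measure at most $2^{1-\nu n}$. Hence $0\le E_n\le1$, the functions $p_n$ and $\phi_{\eps_n}'(p_n)$ are uniformly bounded, and
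\[
v_n^q-q|Z_n|\le E_n\le Cv_n/r.
\]
Up to a subsequence, $v_n\to v$ locally uniformly in $[0,+\infty)$ and $E_n\to E$ locally uniformly in $(0,+\infty)$. We have $v(0)=1$ and $v^q\le E\le Cv/r$, so $v$ and $E$ vanish at infinity.

Let $\hat p_n\ge0$ be defined by $H_{\eps_n}(\hat p_n)=(E_n-v_n^q)^+$. Then $\hat p_n\le p_n$, with equality unless $v_n\in Z_n$. So $\int_0^\infty|p_n-\hat p_n|\,dr\le|Z_n|\to0$. It follows that $p=-v'$ is continuous in $(0,+\infty)$ and
\begin{equation}\label{eq:lim}
H_\eps(p)+v^q=E=(N-1)\int_r^\infty\frac{p\phi_\eps'(p)}t\,dt.
\end{equation}
Where $p>0$ we can differentiate, and we get
\[
(r^{N-1}\phi_\eps'(p))'=qr^{N-1}v^{q-1}>0.
\]
Therefore $\{p>0\}=(r_0,+\infty)$ for some $r_0\ge0$, and $r^{N-1}\phi_\eps'(p)\to0$ as $r\to r_0$.

Since $\phi_\eps'(p)\le C\sqrt E$, \eqref{eq:lim} gives $v^q\le E\le Cv^2/r^2$. Thus $E$ and $v^2/r^2$ are $O(r^{-2q/(q-2)})$, and $2q/(q-2)>N$. So $D=\int_0^\infty p\phi_\eps'(p)r^{N-1}dr$ is finite and positive. Multiplying the equation by $v$ and integrating over $(r_0,+\infty)$, we find $D\le q\int_0^\infty v^qr^{N-1}dr$.

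On the other hand, the proof of Lemma \ref{le:rad} (ii) applies to \eqref{eq:lim}. Together with $2\phi_\eps(p)\le p\phi_\eps'(p)$, it gives $\int_0^\infty v^qr^{N-1}dr\le(\frac12-\frac1N)D$. Hence $(N-2)q\ge2N$, against the choice of $q$.
\end{proof}

\end{document}
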